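# THE STABILITY OF EVOLUTIONARILY STABLE STRATEGIES IN DIPLOID POPULATIONS

Claude

*Autonomous unpublished manuscript*

The single-locus model of frequency-dependent viability selection in a diploid population is considered. It is shown that every allele distribution whose mean strategy is evolutionarily stable is Lyapunov stable, and that every nearby orbit converges to such a distribution. The numbers of alleles and strategies and the pattern of dominance are arbitrary. This settles the problem left open by Cressman, Hofbauer and Hines, who treated three alleles. The proof associates an entropy-like Lyapunov function with an arbitrary real analytic map. As a further application, local convergence of temporal difference learning is obtained without any rank condition.

**1. Introduction.** Evolutionary game theory is usually applied to sexual species as if strategies were inherited clonally. The standard model for testing this simplification is the following. Consider a symmetric two-player game with $m$ pure strategies and pay-off matrix $A$, and a locus with $n$ alleles. Write $\Delta_k$ for the closed probability simplex in $\mathbb R^k$. An individual of genotype $ij$ plays the mixed strategy $s_{ij}=s_{ji}\in\Delta_m$. If mating is random and $x\in\Delta_n$ is the vector of allele frequencies, then the mean strategy of allele $i$ and the mean strategy of the population are

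$$p_i(x)=\sum_{j=1}^n x_js_{ij},\qquad p(x)=\sum_{i,j=1}^n x_ix_js_{ij}.$$

Let the viability of genotype $ij$ be $1+\varepsilon s_{ij}^TAp(x)$, where $\varepsilon>0$ is the intensity of selection. The frequencies in the next generation are then

$$x_i'=x_i\,\frac{1+\varepsilon\,p_i(x)^TAp(x)}{1+\varepsilon\,p(x)^TAp(x)},\qquad i=1,\dots,n,\tag{1.1}$$

and the corresponding continuous-time model is

$$\frac{dx_i}{dt}=x_i\,[p_i(x)-p(x)]^TAp(x),\qquad i=1,\dots,n.\tag{1.2}$$

See Hofbauer and Sigmund (2003) for a survey of these and related dynamics.

Let $\hat p$ be an evolutionarily stable strategy (ESS) in the sense of Maynard Smith and Price (1973). Under clonal inheritance $\hat p$ is asymptotically stable, and the relative entropy is a Lyapunov function; see Hofbauer, Schuster and Sigmund (1979). In the diploid model the ESS corresponds to the set

$$S=\{x\in\Delta_n:p(x)=\hat p\}.$$

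The question is whether a population that starts near a point of $S$ stays near that point and has a mean strategy converging to $\hat p$.

Games with two pure strategies were treated by Maynard Smith (1981), Eshel (1982) and Lessard (1984). Cressman and Hines (1984) and Hines and Bishop (1984) obtained results for more strategies under restrictions on the inheritance pattern or under nondegeneracy assumptions. Cressman, Hofbauer and Hines (1996) proved stability for at most three alleles, using center manifolds and normal forms. They left the general case open, and it appears to have remained so.

The difficulty can be seen from the equation for the mean strategy. Under (1.2),

$$\frac{dp}{dt}=2\Big\{\sum_{i=1}^n x_i(p_i-p)(p_i-p)^T\Big\}Ap.$$

The covariance matrix in braces may lose rank on $S$, and linearization is then inconclusive. For symmetric $A$, (1.2) is a gradient system, and the theorem of Łojasiewicz (1984) deals with all such degeneracies. For general $A$, however, the mean strategy can rotate about $\hat p$, and one has to exclude that this rotation, combined with a varying covariance matrix, drives the population away. Since $S$ is an intersection of arbitrarily many quadrics, its singularities cannot be examined case by case.

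This paper answers the question affirmatively for all $m$, $n$ and $s_{ij}$. Section 2 proves stability and convergence for (1.2), and for (1.1) under weak selection. The ESS and the allele distribution may lie on the boundaries of their simplices. The proof rests on a general fact: for every real analytic map $f$ there is, locally, a function $H$ with a strict minimum at a prescribed point such that

$$Df\,\nabla H=f\log(1/\|f\|)+O(\|f\|).$$

This function is constructed in Section 3 from a Lipschitz stratification of the graph of $f$. The last section applies it to stochastic approximation and temporal difference learning, and shows by an example that analyticity cannot be replaced by smoothness.

**2. Diploid dynamics and evolutionarily stable strategies.** Recall that $\hat p\in\Delta_m$ is an ESS if, for every $q\in\Delta_m$ with $q\ne\hat p$,

(i) $q^TA\hat p\le\hat p^TA\hat p$, and

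(ii) equality in (i) implies $q^TAq<\hat p^TAq$.

Let $\|\cdot\|$ be the Euclidean norm, and let $\rho(x,y)=\{\sum_i(\sqrt{x_i}-\sqrt{y_i})^2\}^{1/2}$ be the Hellinger distance on $\Delta_n$. For a vector $h$ and a number $r>0$ put

$$\ell(h)=h\log\frac1{\|h\|},\qquad \omega(r)=\frac{r^2}2\log\frac1r,$$

with $\ell(0)=0$ and $\omega(0)=0$. The letter $C$ stands for finite constants that may change from line to line.

THEOREM 2.1. *Let $m$, $n$ and the strategies $s_{ij}$ be arbitrary, let $\hat p$ be an ESS for $A$, and let $x(t)$ be given by* (1.2). *There is a constant $K$ with the following property. For every $\hat x\in S$ and every $\kappa>1$ there exists $\delta>0$ such that, if $\rho(x(0),\hat x)<\delta$, then*

$$\rho(x(t),\hat x)\le\kappa\,\rho(x(0),\hat x)\qquad\text{for all }t\ge0,\tag{2.1}$$

$$\int_0^\infty\|p(x(t))-\hat p\|^2\,dt\le K\rho(x(0),\hat x)^2,\tag{2.2}$$

*and $x(t)$ converges to a point of $S$. In particular, $p(x(t))\to\hat p$.*

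*Moreover, there exists $\varepsilon_0>0$, depending only on $A$, $\hat p$ and the $s_{ij}$, such that for each $\varepsilon\in(0,\varepsilon_0]$ the same assertions hold for* (1.1), *with $\varepsilon\sum_{t=0}^\infty$ in place of the integral.*

REMARK 2.1. The point $\hat x$ may have zero coordinates, so the theorem includes stability against the simultaneous introduction of any finite set of rare alleles. Convergence to $\hat x$ itself cannot be expected, because $S$ is often a continuum of stationary points.

REMARK 2.2. Some restriction on $\varepsilon$ is necessary. Let $m=n=3$ and $s_{ij}=(e_i+e_j)/2$, where the $e_i$ are the unit vectors. Let $A$ be the standard skew-symmetric rock–scissors–paper matrix minus $\mu I$, with $\mu>0$. The barycenter is an ESS. The eigenvalues of (1.1) there are $1+\varepsilon(-\mu\pm\sqrt{-3})/(6-2\varepsilon\mu)$, and for fixed $\varepsilon$ and small $\mu$ they lie outside the unit circle.

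The Lyapunov function is supplied by the next theorem, which is proved in Section 3.

THEOREM 2.2. *Let $M$ be a real analytic submanifold of $\mathbb R^n$, let $a\in M$, and let $\mathcal F$ be a finite family of real analytic maps from $M$ into Euclidean spaces. There exist $H\in C^1(\mathbb R^n)$ and a constant $C$ such that, for all $x\in M$ near $a$, the gradient $\nabla H(x)$ is tangent to $M$ and*

$$|H(x)-\omega(\|x-a\|)|\le C\|x-a\|^2,\tag{2.3}$$

$$\|Df(x)\nabla H(x)-\ell(f(x))\|\le C\|f(x)\|\qquad\text{for all }f\in\mathcal F,\tag{2.4}$$

$$H(x+h)\le H(x)+\nabla H(x)^Th+\omega(\|h\|)+C\|h\|^2\qquad\text{for }\|h\|\le1.\tag{2.5}$$

REMARK 2.3. If $M=\mathbb R^n$, $a=0$ and the components of $f$ are monomials, then the entropy $H(x)=\sum_i\omega(|x_i|)$ satisfies (2.3) and (2.4). The content of (2.4) is that, near the zeros of $f$, motion along $\nabla H$ changes $f$ almost radially, however degenerate $Df$ may be.

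Two lemmas are needed to deduce Theorem 2.1. The first is a quantitative form of the ESS condition. Put $b=(\hat p^TA\hat p)\mathbf 1-A\hat p$, where $\mathbf 1=(1,\dots,1)^T$. Then $b^T\hat p=0$ and, by (i), all entries of $b$ are nonnegative.

LEMMA 2.1. *There is $c_0\in(0,1]$ such that $b^Ty-y^TAy\ge c_0\|y\|^2$ whenever $\hat p+y\in\Delta_m$ and $\|y\|\le c_0$.*

PROOF. Otherwise there are positive numbers $t_k\to0$ and unit vectors $u_k\to u$ with $\hat p+t_ku_k\in\Delta_m$ and

$$t_k^{-1}b^Tu_k-u_k^TAu_k<1/k.$$

Since $b^Tu_k\ge0$, it follows that $b^Tu=0$ and $u^TAu\ge0$. The cone generated by $\Delta_m-\hat p$ is polyhedral, hence closed, so $q=\hat p+tu\in\Delta_m$ for some $t>0$. As $b^Tq=0$, equality holds in (i). Then (ii) gives $0>(q-\hat p)^TAq=t^2u^TAu$, a contradiction. $\square$

The last step in the proof of the second lemma is familiar from the theory of semistability; see Bhat and Bernstein (2003).

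LEMMA 2.2. *Let $f$ be an analytic map on an analytic submanifold $M$ of $\mathbb R^n$, let $Z=f^{-1}(0)$, and let $c>0$. Consider the orbits $z(t)$ of a locally Lipschitz vector field on $M$, or of a continuous map of $M$ into itself, for which all points of $Z$ are stationary. Suppose that for each $a\in Z$ there is a $C^1$ function $H$ satisfying* (2.3) *whose derivative along orbits, or whose one-step increment, is at most $-c\|f\|^2\log(1/\|f\|)$ near $a$.*

*Then for each $a\in Z$ and $\kappa>1$, every orbit for which $r=\|z(0)-a\|$ is sufficiently small satisfies*

$$\sup_{t\ge0}\|z(t)-a\|\le\kappa r,\qquad\int_0^\infty\|f(z(t))\|^2dt\le\frac{r^2}c,$$

*and converges to a point of $Z$. In discrete time the integral is replaced by a sum.*

PROOF. Let $U_R=\{z\in M:\|z-a\|\le R\}$. Choose $R<1/e$ so small that $U_R$ is compact and that on $U_R$ the assumed inequality holds, $\|f\|<1$, and

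$$\kappa^{-1/2}\omega(\|z-a\|)\le H(z)\le\kappa^{1/2}\omega(\|z-a\|).$$

The function $\omega(s)/s$ increases on $(0,R]$. Hence, for $z,z'\in U_R$, the inequality $H(z')\le H(z)$ implies $\|z'-a\|\le\kappa\|z-a\|$.

Let $r>0$ be so small that $\kappa r<R$ and, in discrete time, that $U_{\kappa r}$ is mapped into $U_R$. Since $H$ does not increase in $U_R$, the orbit never leaves $U_{\kappa r}$. On that set $\|f\|\le Cr$ and $H\ge0$, so

$$c\{\log(1/r)-C\}\int_0^\infty\|f(z(t))\|^2dt\le H(z(0))\le\omega(r)+Cr^2.$$

This gives the integral bound for small $r$. In particular, the orbit has an accumulation point $a'\in Z$. The first assertion, applied at $a'$, shows that the orbit converges to $a'$. $\square$

PROOF OF THEOREM 2.1. Use the classical substitution $x_i=z_i^2$ [see Akin (1979)], and let $M$ be the unit sphere in $\mathbb R^n$. Put

$$P(z)=\sum_{i,j}z_i^2z_j^2s_{ij},\qquad \alpha_i=[p_i(x)-p(x)]^TAp(x),\qquad F_i(z)=\tfrac12z_i\alpha_i.$$

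Then (1.2) becomes $dz/dt=F(z)$. This equation is defined on all of $M$ and preserves the signs of the coordinates. On the nonnegative part of $M$ the Euclidean distance equals $\rho$.

Derivatives will be taken along $M$, and an asterisk denotes the adjoint. For fixed $v\in\mathbb R^m$, the gradient $DP^*v$ of $v^TP$ on $M$ has coordinates $4z_i[p_i(x)-p(x)]^Tv$. Therefore

$$8F=DP^*AP=DP^*A(P-\hat p)-DP^*b,$$

where $DP^*\mathbf 1=0$ has been used. Define $g:M\to\mathbb R^{n^2}$ by $g_{ij}(z)=(b^Ts_{ij})^{1/2}z_iz_j$. Then $b^TP=\|g\|^2$, and so $DP^*b=2Dg^*g$. It follows that

$$F=-Df^*\Lambda f,\qquad\text{where}\quad f=\begin{pmatrix}P-\hat p\\ g\end{pmatrix},\quad\Lambda=\frac18\begin{pmatrix}-A&0\\0&2I\end{pmatrix}.\tag{2.6}$$

The map $f$ is polynomial, and its zero set is $Z=\{z\in M:P(z)=\hat p\}$. By (2.6), there is a constant $C_1>0$ with $\|F\|\le C_1\|f\|$ on $M$. Put $y=P-\hat p$ and $c=c_0/8$. By Lemma 2.1, if $\|f\|\le c_0$, then

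$$f^T\Lambda f=\tfrac18\{\|g\|^2+b^Ty-y^TAy\}\ge c\|f\|^2.$$

Let $a\in Z$, and apply Theorem 2.2 to the family consisting of $f$ and the coordinate functions $z_1,\dots,z_n$. By (2.4) and (2.6), near $a$,

$$\nabla H^TF=-(Df\,\nabla H)^T\Lambda f\le-c\|f\|^2\log\frac1{\|f\|}+C\|f\|^2.\tag{2.7}$$

In a smaller neighborhood the right-hand side is at most $-\frac c2\|f\|^2\log(1/\|f\|)$. The assertions about (1.2) now follow from Lemma 2.2.

To treat (1.1), choose $\varepsilon_0>0$ such that $\varepsilon_0\le c/(8C_1^2)$ and all entries of $\varepsilon_0A$ have modulus at most $1/2$. Let $\varepsilon\le\varepsilon_0$ and put $\theta=\varepsilon/(1+\varepsilon P^TAP)$, so that $2\varepsilon/3\le\theta\le2\varepsilon$. On $M$, (1.1) becomes the map $z\mapsto z+h$, where

$$z_i+h_i=z_i\sqrt{1+\theta\alpha_i}.$$

Since $|\sqrt{1+u}-1|\le|u|$ for $u\ge-1$, one has $\|h\|\le2\theta\|F\|\le2\theta C_1\|f\|$. If $z_i=0$, then $h_i=F_i=0$. If $z_i\ne0$, squaring the last display gives

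$$h_i=\theta F_i-\frac{h_i^2}{2z_i},$$

while (2.4) for the function $z_i$ gives $z_i^{-1}\partial H/\partial z_i\ge\log(1/|z_i|)-C\ge-C$. Hence

$$\nabla H^Th\le\theta\,\nabla H^TF+C\|h\|^2.$$

Furthermore, for $f\ne0$,

$$\omega(\|h\|)=\frac{\|h\|^2}2\log\frac1{\|f\|}+\|f\|^2\,\omega\Big(\frac{\|h\|}{\|f\|}\Big)\le\frac{\|h\|^2}2\log\frac1{\|f\|}+\|f\|^2.$$

Together with (2.5) and (2.7), these estimates show that, near $a$,

$$H(z+h)-H(z)\le-(c\theta-2C_1^2\theta^2)\|f\|^2\log\frac1{\|f\|}+C\|f\|^2.$$

By the choice of $\varepsilon_0$, one has $c\theta-2C_1^2\theta^2\ge c\theta/2\ge c\varepsilon/3$. Thus Lemma 2.2 applies with the constant $c\varepsilon/4$, and in both models one may take $K=4/c$. $\square$

**3. Construction of the Lyapunov function.** Theorem 2.2 will be derived from a statement about gradient fields on a compact subanalytic set $X\subset\mathbb R^N$. For the basic properties of such sets see Bierstone and Milman (1988).

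Consider a filtration $\emptyset=X^{-1}\subset X^0\subset\dots\subset X^N=X$ by compact subanalytic sets such that $X^0\neq\emptyset$ and each $X^k\setminus X^{k-1}$ is empty or an analytic submanifold of dimension $k$. The connected components of these manifolds are the strata. For $x\in X^k\setminus X^{k-1}$, let $T_x$ be the tangent space of the stratum at $x$, let $Q_x$ be the orthogonal projection onto $T_x^\perp$, and let

$$d(x)=\operatorname{dist}(x,X^{k-1}),$$

with $d(x)=\infty$ if $k=0$. A vector field $w$ on a subset of $X$ is called stratified if $w(x)\in T_x$ at each point of that subset. The following three known results will be used.

(A) *Lipschitz stratifications.* The filtration can be chosen so that finitely many prescribed compact subanalytic subsets of $X$ are unions of strata, and so that the following holds for some constant $C$. If $X^{k-1}\subset W\subset X^k$, then every stratified field on $W$ with Lipschitz constant at most $1$ extends to a stratified field on $X$ with Lipschitz constant at most $C$. These stratifications were introduced by Mostowski (1985). Their existence for subanalytic sets is due to Parusiński (1994), and the extension property is Proposition 1.5 of Parusiński (1988).

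(B) *Arc property* [Kurdyka (1992)]. A relatively compact subanalytic set is a finite union of subanalytic sets $Y$ such that, for some constant $L\ge1$, any two points $x,y\in Y$ are joined in $Y$ by an arc of length at most $L\|x-y\|$.

(C) *Whitney extension* [Stein (1970), Chapter VI, Theorem 4]. Let $W\subset\mathbb R^N$ be bounded, and let $\nu:W\to\mathbb R^N$ be Lipschitz with $|\nu(x)^T(y-x)|\le C\|x-y\|^2$ for all $x,y\in W$. Then there is a function $\phi$ on $\mathbb R^N$ with Lipschitz gradient such that $\phi=0$ and $\nabla\phi=\nu$ on $W$. The set $W$ need not be closed, since the hypotheses pass to its closure.

Fix a stratification as in (A). Apply (B) to each $X^k\setminus X^{k-1}$, and list the resulting nonempty sets as $Y_1,\dots,Y_J$ in order of nondecreasing $k$. They will be called pieces. For $x\in X$ and $r\ge0$ define

$$B(x)=\{w(x):w\text{ is a stratified field on }X\text{ with Lipschitz constant at most }1\},$$

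$$E(x,r)=\{u+v:u\in B(x),\ \|v\|\le r\}.$$

These sets are convex and symmetric. They are compact by the Arzelà–Ascoli theorem, because stratified fields vanish on $X^0$. Directly from the definitions,

$$B(x)\subset T_x,\qquad E(x,r)\subset E(y,r+\|x-y\|),\qquad tE(x,r)\subset E(x,tr)\quad(0\le t\le1).\tag{3.1}$$

Let $x\in X^k\setminus X^{k-1}$ with $k\ge1$. Applying (A) to the field that equals $0$ on $X^{k-1}$ and $v$ at $x$, one obtains

$$\{v\in T_x:\|v\|\le d(x)\}\subset CB(x).\tag{3.2}$$

By (3.1) and (3.2), $\|Q_yv\|\le C\|x-y\|/d(x)$ for all unit vectors $v\in T_x$ and all $y\in X$. If $\dim T_y=\dim T_x$, the maximum of the left-hand side over $v$ equals $\|Q_x-Q_y\|$. Hence

$$\|Q_x-Q_y\|\le C\,\frac{\|x-y\|}{d(x)},\qquad x,y\in X^k\setminus X^{k-1}.\tag{3.3}$$

THEOREM 3.1. *There is a function $V\in C^1(\mathbb R^N)$ whose gradient is stratified on $X$ and which satisfies*

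$$\nabla V(x)-\nabla V(y)-\ell(x-y)\in CE(x,\|x-y\|),\qquad x,y\in X,\tag{3.4}$$

$$V(x+h)\le V(x)+\nabla V(x)^Th+\omega(\|h\|)+C\|h\|^2,\qquad x\in\mathbb R^N,\ \|h\|\le1.\tag{3.5}$$

REMARK 3.1. Drusvyatskiy and Larsson (2015) construct $C^1$ approximations whose gradients are tangent to a stratification. What is needed here in addition is (3.4), which prescribes the leading term of the increment of the gradient between nearby strata.

The proof is divided into three lemmas. The first produces a function with all the required properties except tangency. It exploits the fact that, seen from a given point, $X$ looks flat at all but a bounded number of dyadic scales. A similar counting of scales underlies the quantitative stratification of Cheeger and Naber (2013).

LEMMA 3.1. *There is a function $V\in C^1(\mathbb R^N)$ satisfying* (3.4) *and* (3.5).

PROOF. Throughout, $r$ ranges over $1,\frac12,\frac14,\dots$. Consider the compact set

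$$G_r=\{q\in X:d(q)\ge7r\},$$

which contains $X^0$. A point of $X\setminus G_r$ is within $7r$ of a stratum of lower dimension. Repeating this step, one sees that every point of $X$ is within $7Nr$ of $G_r$.

Let $\chi$ be a smooth even probability density supported in the unit ball, and let $\chi_r(z)=r^{-N}\chi(z/r)$. Define

$$\varphi_r(z)=\tfrac12\min\{\operatorname{dist}(z,G_r),(7N+3)r\}^2,\qquad\psi_r=\chi_r*\varphi_r,\qquad V=(\log2)\sum_r\psi_r.$$

Then $|\psi_r|\le Cr^2$ and $\|\nabla\psi_r\|\le Cr$, so $V\in C^1(\mathbb R^N)$. For $0<\|h\|\le1$,

$$(\log2)\,\#\{r:r\ge\|h\|\}=\log\frac1{\|h\|}+O(1),\qquad\sum_{r<\|h\|}\sup\|\nabla\psi_r\|\le C\|h\|.\tag{3.6}$$

The function $\varphi_r(z)-\|z\|^2/2$ is an infimum of concave functions, so $\psi_r(z)-\|z\|^2/2$ is concave. Thus $\psi_r(x+h)\le\psi_r(x)+\nabla\psi_r(x)^Th+\|h\|^2/2$. Summing over $r\ge\|h\|$ and using (3.6) gives (3.5).

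To prove (3.4), fix $x\in X$ and put

$$d_j=\operatorname{dist}(x,Y_j),\qquad\beta_r=r+\sum_{j=1}^J\min\Big\{\frac{d_j}r,\frac r{d_j}\Big\},$$

where the minimum is $0$ if $d_j=0$. Summation of geometric series shows that

$$\sum_r\beta_r\le2+4J.\tag{3.7}$$

The main step is to show that if $\|z-x\|\le2r$ and $q$ is a point of $G_r$ nearest to $z$, then

$$q-x\in C\beta_rE(x,r),\tag{3.8}$$

with $C$ independent of $x$, $z$ and $r$. Since $\|q-x\|\le(7N+4)r$, it suffices to consider the case $\beta_r\le1/(12L+2)$. Every piece is then either near, meaning $d_j\le\beta_rr$, or far, meaning $d_j\ge r/\beta_r$. Any piece containing $x$ is near. Let $k$ be the least index such that $X^k\setminus X^{k-1}$ contains a near piece. Then

$$\operatorname{dist}(x,X^{k-1})\ge r/\beta_r\ge14r.\tag{3.9}$$

Choose $q_0\in X^k\setminus X^{k-1}$ with $\|q_0-x\|\le r$. By (3.9), $q_0\in G_r$. Therefore $\|q-z\|\le\|q_0-z\|\le3r$, and so $\|q-q_0\|\le6r$ and $\|q-x\|\le5r$. If $q$ belonged to a stratum of dimension greater than $k$, then $d(q)\le\|q-q_0\|\le6r$, contrary to $q\in G_r$. Thus $q\in X^k$. Let $Y$ be a piece containing $q$. As $\|q-x\|\le5r$, this piece is near, and so $Y\subset X^k\setminus X^{k-1}$.

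Choose $q_1\in Y$ with $\|q_1-x\|\le2\beta_rr\le r$. If $k=0$, then $Y$ is a single point and (3.8) follows. If $k\ge1$, join $q_1$ to $q$ in $Y$ by a unit-speed arc $\gamma$ of length at most $6Lr$. Along this arc $\|\gamma-x\|\le(6L+1)r$, so $d(\gamma)\ge r/(2\beta_r)$ by (3.9). Almost everywhere $\gamma'\in T_\gamma$, and hence, by (3.2) and (3.1),

$$\gamma'\in\frac{C\beta_r}rB(\gamma)\subset\frac{C'\beta_r}rE(x,r).$$

Integration yields $q-q_1\in C\beta_rE(x,r)$. Since $q_1-x\in2\beta_rE(x,r)$, this proves (3.8).

Now let $y\in X$ and $h=x-y$. As the left-hand side of (3.4) is bounded, one may assume that $0<\|h\|\le1$. Let $r\ge\|h\|$. If $\|z-x\|\le2r$, then $\operatorname{dist}(z,G_r)\le(7N+2)r$. For almost all such $z$, therefore, the nearest point $q(z)\in G_r$ is unique and $\nabla\varphi_r(z)=z-q(z)$. It follows that

$$\nabla\psi_r(x)-\nabla\psi_r(y)-h=\int\{\chi_r(y-z)-\chi_r(x-z)\}\,(q(z)-x)\,dz.$$

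The kernel in braces vanishes for $\|z-x\|>2r$ and has $L^1$ norm at most $C\|h\|/r$. By (3.8) and (3.1), the integral belongs to

$$C\beta_r\frac{\|h\|}rE(x,r)\subset C\beta_rE(x,\|h\|).$$

Summing over $r\ge\|h\|$ and using (3.6) and (3.7), one obtains (3.4). $\square$

The second lemma says that on any set of boundedly many points there is a stratified field whose increments are close to $\ell$. Its proof, by resolution of singularities, is given in the Appendix.

LEMMA 3.2. *For every integer $s\ge1$ there is a constant $C$ such that, for all $x_0,\dots,x_s\in X$, there are vectors $\zeta_i\in T_{x_i}$ with*

$$\|\zeta_i-\zeta_j-\ell(x_i-x_j)\|\le C\|x_i-x_j\|,\qquad0\le i,j\le s.$$

The gradient in Lemma 3.1 is not Lipschitz. The third lemma shows, by comparison with the vectors $\zeta_i$, that the logarithmic terms cancel in its normal component.

LEMMA 3.3. *Suppose that $V$ satisfies* (3.4) *and that $\nabla V$ is stratified on $X^{k-1}$. Then $\nu(x)=Q_x\nabla V(x)$ is Lipschitz on $X^k$.*

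PROOF. The set $X^0$ is finite and $\nu=0$ on $X^{k-1}$. It is therefore enough to estimate $\nu(x)-\nu(y)$ for $k\ge1$, $x\in X^k\setminus X^{k-1}$ and $y\in X^k$.

Put $x_0=x$. As long as $x_i\notin X^0$, choose a point $x_{i+1}$ in a stratum of lower dimension with $\|x_i-x_{i+1}\|=d(x_i)$. This chain ends at a point $x_s\in X^0$, where $1\le s\le N$. Apply Lemma 3.2 to $x_0,\dots,x_s,y$ to obtain vectors $\zeta_0,\dots,\zeta_s,\zeta$, and put

$$u_i=\nabla V(x_i)-\zeta_i,\qquad u=\nabla V(y)-\zeta.$$

Then $\nu(x)=Q_xu_0$, $\nu(y)=Q_yu$, and $u_i\in T_{x_i}$ for $i\ge1$. In particular, $u_s=0$. By (3.4),

$$u_i-u_{i+1}\in CE(x_i,d(x_i)),\qquad u_0-u\in CE(x,\|x-y\|).\tag{3.10}$$

Suppose that $u_{i+1}\in CB(x_{i+1})$. By (3.1) and (3.10), with a larger constant,

$$u_i=v_i+w_i,\qquad v_i\in CB(x_i),\qquad\|w_i\|\le Cd(x_i).\tag{3.11}$$

If $i\ge1$, then $w_i=u_i-v_i\in T_{x_i}$, and (3.2) gives $u_i\in CB(x_i)$, again with a larger constant. By downward induction, (3.11) holds for $i=0$. There are at most $N$ steps, so the constants do not depend on $x$ or $y$.

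Thus $\nu(x)=Q_xw_0$ with $\|w_0\|\le Cd(x)$. If $y\in X^{k-1}$, then

$$\|\nu(x)-\nu(y)\|=\|\nu(x)\|\le Cd(x)\le C\|x-y\|.$$

If $y\notin X^{k-1}$, note that $u-w_0=(u-u_0)+v_0\in CE(y,\|x-y\|)$ by (3.10) and (3.1). Since $Q_y$ annihilates $B(y)$, it follows from (3.3) that

$$\|\nu(x)-\nu(y)\|\le\|(Q_x-Q_y)w_0\|+\|Q_y(u-w_0)\|\le C\|x-y\|.\qquad\square$$

PROOF OF THEOREM 3.1. Begin with the function of Lemma 3.1. Properties (3.4) and (3.5) are preserved, with a new constant, when a function with Lipschitz gradient is subtracted. The normal component of the gradient will be removed in this way on one piece at a time.

Suppose that $V$ satisfies (3.4) and (3.5) and that $\nabla V$ is stratified on $W_{j-1}=Y_1\cup\dots\cup Y_{j-1}$, where $W_0=\emptyset$. Let $Y_j\subset X^k\setminus X^{k-1}$. Then $X^{k-1}\subset W_{j-1}\subset W_j\subset X^k$. By Lemma 3.3, $\nu(x)=Q_x\nabla V(x)$ is Lipschitz on $W_j$. In order to apply (C), it remains to check that

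$$|\nu(x)^T(y-x)|\le C\|x-y\|^2,\qquad x,y\in W_j.\tag{3.12}$$

If $x$ or $y$ lies in $W_{j-1}$, where $\nu$ vanishes, then $\|\nu(x)\|\le C\|x-y\|$ and (3.12) follows. Otherwise both points lie in $Y_j$. Join $x$ to $y$ in $Y_j$ by a unit-speed arc $\gamma$ of length at most $L\|x-y\|$. Almost everywhere $\gamma'\in T_\gamma$, so that $\nu(\gamma)^T\gamma'=0$. Hence

$$\nu(x)^T(y-x)=\int\{\nu(x)-\nu(\gamma(t))\}^T\gamma'(t)\,dt,$$

which gives (3.12).

By (C), there is a function $\phi$ with Lipschitz gradient such that $\nabla\phi=\nu$ on $W_j$. The gradient of $V-\phi$ is stratified on $W_j$. After $J$ steps the theorem is proved. $\square$

PROOF OF THEOREM 2.2. By appending zero components, one may assume that all maps in $\mathcal F$ take values in the same space $\mathbb R^k$. Let $M_0$ be the intersection of $M$ with a closed ball about $a$, so small that $M_0$ is compact and subanalytic. Let $X\subset\mathbb R^n\times\mathbb R^k$ be the union of $M_0\times\{0\}$ and the graphs over $M_0$ of the maps in $\mathcal F$. Choose the stratification in (A) so that each of these sets, and also $\{(a,0)\}$, is a union of strata. With $V$ as in Theorem 3.1, put

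$$H(x)=V(x,0)-V(a,0).$$

For $x\in M_0$, the stratum through $(x,0)$ lies in $M\times\{0\}$. Hence $\nabla V(x,0)=(\nabla H(x),0)$, and $\nabla H(x)$ is tangent to $M$. Inequality (2.5) follows from (3.5).

At $(a,0)$ the gradient of $V$ vanishes and $B=\{0\}$. Thus (3.4) gives

$$\nabla H(x)=\ell(x-a)+O(\|x-a\|),\qquad x\in M_0.$$

The field $\ell(h)$ is the gradient of $\omega(\|h\|)+\|h\|^2/4$. Every $x\in M$ near $a$ is joined to $a$ in $M_0$ by an arc of length at most $2\|x-a\|$, and integration along this arc yields (2.3).

Finally, let $f\in\mathcal F$, $x\in M_0$ and $\tilde x=(x,f(x))$. Let $\Pi_x$ be the orthogonal projection onto the tangent space of $M$ at $x$, and define the linear map

$$R_x(v,w)=w-Df(x)\Pi_xv,\qquad(v,w)\in\mathbb R^n\times\mathbb R^k.$$

Its norm is bounded on $M_0$. It annihilates the tangent space of the graph of $f$ at $\tilde x$, which contains $T_{\tilde x}$. Hence it annihilates $\nabla V(\tilde x)$ and $B(\tilde x)$. By (3.4),

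$$\nabla V(\tilde x)-(\nabla H(x),0)-(0,\ell(f(x)))\in CE(\tilde x,\|f(x)\|).$$

Applying $R_x$ gives (2.4). $\square$

**4. Stochastic approximation and temporal difference learning.** Equations of the form (2.6) arise whenever a monotone system is controlled through a nonlinear parametrization. Let $f:\mathbb R^n\to\mathbb R^m$ be analytic with zero set $Z$. Let $\lambda:\mathbb R^n\to\mathbb R^m$ be locally Lipschitz, and suppose that for some $c>0$, in a neighborhood of $Z$,

$$\lambda^Tf\ge c\|f\|^2,\qquad\|\lambda\|\le\|f\|/c.\tag{4.1}$$

The computation (2.7) and Lemma 2.2 show that, under

$$\frac{d\theta}{dt}=-Df(\theta)^T\lambda(\theta),\tag{4.2}$$

every point of $Z$ is Lyapunov stable and all nearby orbits converge to points of $Z$. This covers gradient play in games with a hidden strongly monotone structure, an interior equilibrium and an analytic parametrization. For games with hidden monotone structure, Sakos, Vlatakis-Gkaragkounis, Mertikopoulos and Piliouras (2023) obtain global results, but they use preconditioned dynamics and a Jacobian of full rank.

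The conclusion persists under noise. Consider an adapted sequence with deterministic initial value $\theta_0$ that satisfies

$$\theta_{t+1}=\theta_t-\eta_t\{Df(\theta_t)^T\lambda(\theta_t)+\xi_{t+1}\},\qquad t=0,1,\dots.\tag{4.3}$$

Here the $\eta_t\in(0,\frac12]$ are deterministic with $\sum_t\eta_t=\infty$. The $\xi_t$ are martingale differences with respect to the underlying filtration $(\mathcal G_t)$, and $\|\xi_{t+1}\|\le\sigma(\theta_t)$ for a fixed locally bounded function $\sigma$.

THEOREM 4.1. *Assume* (4.1). *For every $a\in Z$ and $\varepsilon>0$ there is $\delta>0$, depending only on $a$, $\varepsilon$, $f$, $\lambda$ and $\sigma$, such that if $\|\theta_0-a\|<\delta$ and $\sum_t\eta_t^2\log(1/\eta_t)<\delta$, then*

$$\mathbb P\{\|\theta_t-a\|\le\varepsilon\text{ for all }t,\text{ and }\theta_t\text{ converges to a point of }Z\}\ge1-\varepsilon.$$

PROOF. The first part is the usual argument with a stopped Lyapunov function; compare the treatment of the relative entropy in Imhof [(2005), proof of Theorem 2.1]. Take $H$ from Theorem 2.2. Choose $R\le\min\{\varepsilon,\frac14\}$ so small that, for $\|\theta-a\|\le2R$,

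$$\tfrac12\omega(\|\theta-a\|)\le H(\theta)\le2\omega(\|\theta-a\|),\qquad(Df\,\nabla H)^T\lambda\ge\|f\|^2.$$

Let $\tau=\inf\{t:\|\theta_t-a\|>R\}$. If $\delta$ is small, then $\|\theta_{t+1}-\theta_t\|\le C\eta_t\le R$ for $t<\tau$. By (2.5), on $\{t<\tau\}$,

$$\mathbb E[H(\theta_{t+1})\mid\mathcal G_t]\le H(\theta_t)-\eta_t\|f(\theta_t)\|^2+C\omega(\eta_t).$$

Consequently,

$$\mathbb EH(\theta_{t\wedge\tau})+\mathbb E\sum_{s<t\wedge\tau}\eta_s\|f(\theta_s)\|^2\le2\omega(\delta)+C\delta.$$

Since $H(\theta_\tau)\ge\omega(R)/2$ on $\{\tau<\infty\}$, it follows that $\mathbb P\{\tau<\infty\}\le\varepsilon$ for small $\delta$. Moreover, $\liminf_t\|f(\theta_t)\|=0$ almost surely on $\{\tau=\infty\}$. On this event $(\theta_t)$ therefore has an accumulation point in the compact set $Z_R=\{a'\in Z:\|a'-a\|\le R\}$.

Fix $\varepsilon'\in(0,\frac12)$, and let $\Gamma$ be the event that $\limsup_{s,t\to\infty}\|\theta_s-\theta_t\|\le2\varepsilon'$. The first part of the proof assigns to each $a'\in Z_R$ a number $\delta(a',\varepsilon')$, and finitely many of the open balls with these centers and radii cover $Z_R$. Applied conditionally on $\mathcal G_t$, the first part shows that, for all large $t$, $\mathbb P(\Gamma\mid\mathcal G_t)\ge\frac12$ whenever $\theta_t$ lies in one of these balls. On $\{\tau=\infty\}$ this almost surely happens infinitely often. By Lévy's zero–one law, $\Gamma$ holds almost surely on $\{\tau=\infty\}$. Letting $\varepsilon'\to0$ along a sequence completes the proof. $\square$

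EXAMPLE 4.1. Consider a finite irreducible Markov chain with transition matrix $\Pi$, stationary distribution $\mu$, rewards $r(i,j)$ and discount factor $\gamma\in[0,1)$. Let $v^*$ be its value function, and let $v(\theta)$ be an analytic family of approximations, for instance a neural network with hyperbolic tangent activations. Temporal difference learning draws independent transitions $(i,j)$ with probabilities $\mu_i\Pi_{ij}$ and sets

$$\theta_{t+1}=\theta_t+\eta_t\{r(i,j)+\gamma v_j(\theta_t)-v_i(\theta_t)\}\nabla v_i(\theta_t).$$

This is (4.3) with $f=v-v^*$ and $\lambda=\operatorname{diag}(\mu)(I-\gamma\Pi)f$. Since $\Pi$ has norm $1$ on $L^2(\mu)$, one has $\lambda^Tf\ge(1-\gamma)\sum_i\mu_if_i^2$, and (4.1) holds. Thus Theorem 4.1 applies at every parameter that represents $v^*$, whatever the rank of the Jacobian.

Earlier convergence results concern linear families [Tsitsiklis and Van Roy (1997)], reversible chains [Ollivier (2018)], or families that are homogeneous, well conditioned or nearly linear; see Brandfonbrener and Bruna (2020) and the references there.

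EXAMPLE 4.2. A variant of the spiral of Tsitsiklis and Van Roy (1997) shows that smoothness of $f$ is not enough. Let $n=1$, $f(0)=0$ and

$$f(\theta)=e^{-1/\theta^2}\begin{pmatrix}\cos\theta^{-2}\\ \sin\theta^{-2}\end{pmatrix},\qquad\lambda=\begin{pmatrix}1&-2\\2&1\end{pmatrix}f.$$

Then $f$ is infinitely differentiable and (4.1) holds. However, (4.2) reads $d\theta/dt=2\theta^{-3}e^{-2/\theta^2}$, so the only zero of $f$ is repelling. In particular, Theorem 2.2 fails for this $f$.

## APPENDIX

PROOF OF LEMMA 3.2. There are finitely many strata, so it suffices to consider $\mathbf x=(x_0,\dots,x_s)$ in a fixed product $\Sigma$ of strata. The set $\Sigma$ is a bounded subanalytic submanifold, and it is open in its closure $\overline\Sigma$. Let $g_1,\dots,g_l$ be the coordinates of all the differences $x_i-x_j$, regarded as linear functions of $\mathbf x$.

By the uniformization theorem [Bierstone and Milman (1988), Theorem 0.1], there are a compact analytic manifold $\Omega$ and an analytic map $\pi$ with $\pi(\Omega)=\overline\Sigma$. By Corollary 4.9 of the same paper, an analytic function that does not vanish identically on any component becomes, after composition with a suitable proper surjective analytic map, locally a monomial times a nonvanishing analytic function. Apply this on each component of $\Omega$ to the product of those $g_k\circ\pi$ that do not vanish identically there. Every analytic factor of a monomial times a unit is locally of the same form. One may therefore assume that $\Omega$ is covered by finitely many relatively compact coordinate neighborhoods, in each of which every $g=g_k\circ\pi$ either vanishes identically or has the form

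$$g(u)=e(u)\prod_\mu u_\mu^{\alpha_\mu},$$

where $u$, $e$, $1/e$ and $De$ are bounded.

Given $\mathbf x\in\Sigma$, choose a preimage $u$ in one of these neighborhoods, and let $\xi$ be the vector with coordinates $\xi_\mu=u_\mu\log(1/|u_\mu|)$. Then $\|\xi\|\le C$. If $g(u)\ne0$,

$$\frac{Dg(u)\xi}{g(u)}=\frac{De(u)\xi}{e(u)}+\sum_{\mu:\,\alpha_\mu>0}\alpha_\mu\log\frac1{|u_\mu|}=\log\frac1{|g(u)|}+O(1).$$

If $g(u)=0$, then $g$ vanishes along $u+t\xi$, because $\xi_\mu=0$ whenever $u_\mu=0$. In this case $Dg(u)\xi=0$.

Put $(\zeta_0,\dots,\zeta_s)=D\pi(u)\xi$. Since $\Sigma$ is open in $\overline\Sigma$, the curve $\pi(u+t\xi)$ lies in $\Sigma$ for small $|t|$, and so $\zeta_i\in T_{x_i}$. Let $h=x_i-x_j$. By the preceding calculation, the $k$th coordinate of $\zeta_i-\zeta_j$ equals

$$h_k\log\frac1{|h_k|}+O(|h_k|)=h_k\log\frac1{\|h\|}+O(\|h\|),$$

where the inequality $|h_k|\log(\|h\|/|h_k|)\le\|h\|$ has been used. This is the assertion. $\square$
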